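\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}

\newcommand{\leading}{\mathsf{in}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Gr\"{o}bner basis of Griffin's ideal from Vandermonde products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griffin's ideals form a common generalization of the Tanisaki ideals and the ideals of Haglund, Rhoades and Shimozono. Yu constructed Gr\"{o}bner bases for them in the graded reverse lexicographical order, made of monic polynomials with integer coefficients, and concluded that Griffin's monomials are the standard monomials. We give a short, self-contained proof based on one observation: multiplication by a product of Vandermonde determinants sends Griffin's ideal into a monomial ideal. The proof produces the reduced Gr\"{o}bner basis and applies to every monomial order with $x_1 < \cdots < x_n$. In particular, it confirms Yu's conjecture on the lexicographical order.
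\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a partition with $1 \leq |\lambda| \leq n$, and let $\ell(\lambda) \leq s \leq \infty$. To these data Griffin~\cite{G} attached a homogeneous ideal $I_{n,\lambda,s}$ of $\Q[x_1, \dots, x_n]$, together with a set of monomials $\A_{n,\lambda,s}$ that descends to a basis of the quotient $R_{n,\lambda,s}$. His family contains two older ones, each of which includes the coinvariant ideal of the symmetric group.
\begin{itemize}
\item The case $|\lambda| = n$ gives the Tanisaki ideals, whose quotients are the cohomology rings of Springer fibers~\cite{Ta, GP}.
\item The case $\lambda = (1^k)$ with $s$ finite gives the ideals that Haglund, Rhoades and Shimozono~\cite{HRS} defined in connection with the Delta Conjecture.
\end{itemize}

Gr\"{o}bner bases for the second family appear in~\cite{HRS}, and Griffin asked for them in general. Yu~\cite[Theorem 4.3]{Y} answered the question for the graded reverse lexicographical order. The polynomials in Yu's basis are monic with integer coefficients, and the standard monomials are $\A_{n,\lambda,s}$. That proof works with the monomials \emph{outside} $\A_{n,\lambda,\infty}$. It encodes them as container diagrams through the insertion bijection of~\cite{RYZ}, and normalizes the diagrams by three algorithms. It then lifts a polynomial for each normalized diagram, one variable at a time, and concludes with Griffin's basis theorem.

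In this paper we work with the monomials \emph{inside} $\A_{n,\lambda,s}$. To each of them we attach a linear functional that vanishes on $I_{n,\lambda,s}$: multiply by a product of Vandermonde determinants and read off one coefficient. These functionals are unitriangular with integer values. Since $\A_{n,\lambda,s}$ spans the quotient, this one fact identifies the standard monomials, computes the Gr\"{o}bner basis, and shows that its coefficients are integers (Theorem~\ref{T: main}). No container diagrams or bijections are needed, and finite and infinite $s$ are treated together. Of Griffin's theorem we use only the spanning half, and we include its proof.

The Vandermonde products come from the theory of harmonic spaces. Bergeron and Garsia~\cite{BG} used them to describe the harmonics of Tanisaki ideals. Rhoades, Yu and Zhao~\cite{RYZ} extended this to Griffin's ideals and found the lexicographical leading monomials of the harmonics, a statement dual to the description of the standard monomials in Yu's order. Lemma~\ref{L: Vandermonde} is a variant of the easy part of their work, namely that such products give harmonic polynomials. We multiply where they differentiate, which avoids factorials and makes the system unitriangular over $\Z$.

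The basis we obtain is reduced, and it is the same for all monomial orders with $x_1 < \cdots < x_n$. This proves~\cite[Conjecture 2.6]{Y}, which predicts that the lexicographical and graded reverse lexicographical orders give the same reduced basis. It also gives a recursive answer to~\cite[Problem 1.1]{Y}, which asks for that basis. Our recursion involves signs, so we leave the following question.

\begin{prob}
Give a cancellation-free formula for the coefficients in the reduced Gr\"{o}bner basis of $I_{n,\lambda,s}$.
\end{prob}

In \S\ref{S: background} we fix notation and show that Griffin's monomials span. In \S\ref{S: Vandermonde} we define the functionals. In \S\ref{S: construction} we use them to construct the Gr\"{o}bner basis.

\section{Background}
\label{S: background}

\subsection{Defining Griffin's ideals}

For $S \subseteq [n] := \{1, \dots, n\}$, write $e_d(S)$ for the elementary symmetric polynomial of degree $d$ in the variables $x_i$ with $i \in S$. Thus
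$$
P_S := \prod_{i \in S} (t - x_i) = \sum_{d = 0}^{|S|} (-1)^d e_d(S)\, t^{|S| - d}.
$$
We identify a partition $\lambda$ with its Young diagram. It has $|\lambda|$ boxes and $\ell(\lambda)$ rows, with $\lambda_i$ boxes in row $i$ and $\lambda'_j$ boxes in column $j$. For $j \geq 0$, let
$$
q_j(\lambda) := \lambda'_{j+1} + \lambda'_{j+2} + \cdots
$$
be the number of boxes that remain when the $j$ longest columns are deleted. Throughout, $s \in \Z_{>0} \sqcup \{\infty\}$ and $s \geq \ell(\lambda)$. We read $x_i^\infty$ as $0$. For the sake of induction we allow any $n \geq 0$ and any value of $|\lambda|$.

\begin{defn}[\cite{G}]
The ideal $I_{n,\lambda,s} \subseteq \Q[x_1, \dots, x_n]$ is generated by $x_1^s, \dots, x_n^s$ and all $e_d(S)$ with $S \subseteq [n]$ and $d > |S| - q_{n - |S|}(\lambda)$. The same polynomials generate an ideal $J_{n,\lambda,s}$ of $\Z[x_1, \dots, x_n]$.
\end{defn}

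Up to sign, the generators $e_d(S)$ are the lowest coefficients of $P_S$. Their vanishing in a quotient ring says exactly that, over this ring,
\begin{equation}
\label{EQ: relations}
t^{q_j(\lambda)} \textrm{ divides } P_S \quad \textrm{whenever $S$ omits $j$ elements of $[n]$.}
\end{equation}

\subsection{Gr\"{o}bner bases}

Let $<$ be any monomial order with $x_1 < \cdots < x_n$. Both orders considered in~\cite{Y} have this property. We write $\leading_<(f)$ for the largest monomial of $f \neq 0$, and call $f$ \emph{monic} if this monomial has coefficient $1$. A monomial is \emph{standard} for an ideal $I$ if it is not $\leading_<(f)$ for any nonzero $f \in I$. A finite set $G \subseteq I$ is a \emph{Gr\"{o}bner basis} if each nonstandard monomial is a multiple of $\leading_<(g)$ for some $g \in G$. It is \emph{reduced} if its elements are monic and the leading monomial of one never divides a monomial of another. The reduced Gr\"{o}bner basis is determined by $I$ and $<$; see~\cite[Chapter 2]{CLO}.

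\subsection{Griffin's monomials}

A \emph{filling} $T$ of $\lambda$ puts distinct numbers from $[n]$ in the boxes of $\lambda$, one per box, so that each column increases downward. A monomial $x^\alpha = x_1^{\alpha_1} \cdots x_n^{\alpha_n}$ \emph{fits} $T$ if, for every entry $i$ of $T$, there are at least $\alpha_i$ boxes below $i$ in its column.

\begin{defn}
The set $\A_{n,\lambda,s}$ consists of the monomials in $x_1, \dots, x_n$ that fit some filling of $\lambda$ and have all exponents less than $s$.
\end{defn}

Equivalently, $\alpha$ is bounded entrywise by a shuffle of the staircases $(\lambda'_j - 1, \dots, 1, 0)$ and $n - |\lambda|$ copies of $s - 1$. Indeed, column $j$ of $T$ lists the positions of the $j$th staircase. So these are Griffin's monomials, in the convention of~\cite{Y}.

The next proof is the induction of Garsia--Procesi~\cite{GP} and Griffin~\cite{G}, written in terms of (\ref{EQ: relations}). Its two cases also occur in~\cite[Lemma 4.2]{Y}.

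\begin{prop}
\label{P: span}
The set $\A_{n,\lambda,s}$ spans $R := \Z[x_1, \dots, x_n]/J_{n,\lambda,s}$ over $\Z$.
\end{prop}

\begin{proof}
We use induction on $n$. If $n = 0$, then either $\lambda$ is empty and $\A_{n,\lambda,s} = \{1\}$, or $e_0(\emptyset) = 1$ is a generator and $R = 0$.

Let $n \geq 1$. The ring $R$ is graded, and in each degree the chain $R \supseteq x_1 R \supseteq x_1^2 R \supseteq \cdots$ reaches $0$. So it suffices to span each quotient $N_a := x_1^a R / x_1^{a+1} R$ with $0 \leq a < s$ by monomials from $\A_{n,\lambda,s}$. Put $k := \lambda_{a+1}$, so that the columns with more than $a$ boxes are the first $k$. Let $\mu$ be the partition obtained by deleting the bottom box of column $k$, with $\mu := \lambda$ if $k = 0$.

We claim that the generators of $J_{n-1,\mu,s}$, written in $x_2, \dots, x_n$, annihilate $N_a$. This is clear for $x_i^s$. The other generators are, up to sign, the lowest $q_j(\mu)$ coefficients of $P_S$, where $S \subseteq \{2, \dots, n\}$ and $j = n - 1 - |S|$. By (\ref{EQ: relations}), in $R[t]$ we have
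$$
t^{q_j(\lambda)} \mid (t - x_1) P_S \qquad \textrm{and} \qquad t^{q_{j+1}(\lambda)} \mid P_S.
$$
\begin{itemize}
\item If $j < k$, then $q_j(\mu) = q_j(\lambda) - 1$. The first relation, taken modulo $x_1$, shows that these coefficients lie in $x_1 R$.
\item If $j \geq k$, then $\lambda'_{j+1} \leq a$, so $q_j(\mu) = q_j(\lambda) \leq a + q_{j+1}(\lambda)$. Hence $t^{q_j(\mu)}$ divides $t^a P_S$ by the second relation, and $(t^a - x_1^a) P_S$ by the first. It divides their difference $x_1^a P_S$, so these coefficients annihilate $x_1^a$.
\end{itemize}
This proves the claim.

As a $\Z[x_2, \dots, x_n]$-module, $N_a$ is generated by $x_1^a$. By the claim and induction, it is spanned by the monomials $x_1^a m$ with $m \in \A_{n-1,\mu,s}$ written in $x_2, \dots, x_n$. Such an $m$ fits a filling of $\mu$ by numbers from $\{2, \dots, n\}$. If $k > 0$, push column $k$ down one step and put $1$ on top, where it has $\lambda'_k - 1 \geq a$ boxes below it. If $k = 0$, change nothing. In both cases $x_1^a m$ fits the resulting filling of $\lambda$, so $x_1^a m \in \A_{n,\lambda,s}$.
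\end{proof}

\section{Finding standard monomials via Vandermonde products}
\label{S: Vandermonde}

Let $T$ be a filling of $\lambda$, and regard its columns as subsets of $[n]$. Define
$$
\Delta_K := \prod_{i, j \in K,\ i < j} (x_j - x_i), \qquad \Delta_T := \prod_{K \textrm{ a column of } T} \Delta_K.
$$
Let $M_T \subseteq \Q[x_1, \dots, x_n]$ be the monomial ideal generated by $x_1^s, \dots, x_n^s$ and the powers $x_i^{|K|}$, where $K$ is a column of $T$ and $i \in K$.

\begin{lemma}
\label{L: Vandermonde}
If $f \in I_{n,\lambda,s}$, then $f \Delta_T \in M_T$.
\end{lemma}

\begin{proof}
The polynomials $f$ with $f \Delta_T \in M_T$ form an ideal $Q$, which contains every $x_i^s$. It remains to check (\ref{EQ: relations}) modulo $Q$.

Let $K$ be a column and $1 \leq d \leq |K|$. The polynomial $e_d(K) \Delta_K$ is alternating in its $|K|$ variables, so each of its monomials has $|K|$ distinct exponents. Their sum exceeds $0 + 1 + \cdots + (|K| - 1)$, so one of them is at least $|K|$. Hence $e_d(K) \in Q$, and $P_K \equiv t^{|K|}$ modulo $Q$.

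A set $S$ that omits $j$ elements of $[n]$ contains all but at most $j$ of the columns. The columns it contains have total size at least $q_j(\lambda)$, so $t^{q_j(\lambda)}$ divides $P_S$ modulo $Q$.
\end{proof}

Each factor $x_j - x_i$ of $\Delta_T$ has leading term $x_j$. Thus $\Delta_T$ is monic, and the exponent of $x_i$ in $\leading_<(\Delta_T)$ is the number of boxes above $i$ in its column, or $0$ if $i$ is not in $T$.

\begin{defn}
For each $b \in \A_{n,\lambda,s}$, choose a filling $T$ that $b$ fits, and set
$$
L_b(f) := \textrm{the coefficient of } b \cdot \leading_<(\Delta_T) \textrm{ in } f \Delta_T.
$$
\end{defn}

\begin{prop}
\label{P: triangular}
The linear functional $L_b$ vanishes on $I_{n,\lambda,s}$ and takes integer values on monomials. Moreover, $L_b(b) = 1$, and $L_b(m) = 0$ for every monomial $m < b$. Consequently, $b$ is a standard monomial for $I_{n,\lambda,s}$.
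\end{prop}

\begin{proof}
Consider the exponent of $x_i$ in $b \cdot \leading_<(\Delta_T)$. If $i$ lies in a column $K$, it is at most the number of boxes below $i$ plus the number above $i$, which is $|K| - 1 < s$. For any other $i$ it is less than $s$. So $b \cdot \leading_<(\Delta_T)$ is not in the monomial ideal $M_T$, and $L_b$ vanishes on $I_{n,\lambda,s}$ by Lemma~\ref{L: Vandermonde}.

For a monomial $m$, the polynomial $m \Delta_T$ has integer coefficients and leading term $m \cdot \leading_<(\Delta_T)$. This gives the stated values. Finally, if $\leading_<(f) = b$, then $L_b(f)$ is the leading coefficient of $f$, so $f \notin I_{n,\lambda,s}$.
\end{proof}

\section{Construction of the reduced Gr\"{o}bner basis}
\label{S: construction}

Take a monomial $m \notin \A_{n,\lambda,s}$. Let $b_1 > \cdots > b_N$ be the elements of $\A_{n,\lambda,s}$ with the same degree as $m$, where $N = 0$ is possible. Define
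\begin{equation}
\label{EQ: recursion}
f_0 := m, \qquad f_r := f_{r-1} - L_{b_r}(f_{r-1})\, b_r \quad (1 \leq r \leq N), \qquad g_m := f_N.
\end{equation}

Let $\B_{n,\lambda,s}$ be the set of monomials outside $\A_{n,\lambda,s}$ that are minimal under divisibility. Lowering an exponent greater than $\ell(\lambda)$ to $\ell(\lambda)$ does not change which fillings a monomial fits. So each element of $\B_{n,\lambda,s}$ either equals some $x_i^s$ or divides $(x_1 \cdots x_n)^{\ell(\lambda)}$. Our basis is the finite set
$$
G_{n,\lambda,s} := \{ g_m : m \in \B_{n,\lambda,s} \}.
$$

\begin{thm}
\label{T: main}
Let $1 \leq |\lambda| \leq n$ and $\ell(\lambda) \leq s \leq \infty$, and let $<$ be a monomial order with $x_1 < \cdots < x_n$.
\begin{enumerate}
\item The set $G_{n,\lambda,s}$ is the reduced Gr\"{o}bner basis of $I_{n,\lambda,s}$, and the set of standard monomials is $\A_{n,\lambda,s}$.
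\item The elements of $G_{n,\lambda,s}$ are monic, have integer coefficients, and lie in $J_{n,\lambda,s}$. They depend neither on $<$ nor on the chosen fillings.
\item For $s < \infty$, the set $G_{n,\lambda,\infty} \cup \{x_1^s, \dots, x_n^s\}$ is also a Gr\"{o}bner basis of $I_{n,\lambda,s}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $m \notin \A_{n,\lambda,s}$. By Proposition~\ref{P: span} and homogeneity, $J_{n,\lambda,s}$ contains a polynomial
$$
g = m + c_1 b_1 + \cdots + c_N b_N.
$$
Applying $L_{b_r}$ and using Proposition~\ref{P: triangular}, we get
$$
0 = L_{b_r}(m + c_1 b_1 + \cdots + c_{r-1} b_{r-1}) + c_r.
$$
This is the recursion (\ref{EQ: recursion}), so $g_m = g$. As $g$ was chosen without reference to the order or the fillings, $g_m$ depends on neither. The leading monomial of $g_m$ is nonstandard, whereas every $b_r$ is standard. Hence $\leading_<(g_m) = m$, and (2) follows.

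We have just seen that every monomial outside $\A_{n,\lambda,s}$ is nonstandard, and those inside are standard by Proposition~\ref{P: triangular}. Therefore $\B_{n,\lambda,s}$ is the set of minimal nonstandard monomials, and $G_{n,\lambda,s}$ is a Gr\"{o}bner basis. It is reduced because the leading monomials are minimal and all other monomials that occur are standard. This proves (1).

Finally, a monomial outside $\A_{n,\lambda,s}$ either lies outside $\A_{n,\lambda,\infty}$ or is a multiple of some $x_i^s$. Since $I_{n,\lambda,\infty} \subseteq I_{n,\lambda,s}$, part (3) follows from (1).
\end{proof}

\begin{exa}
Let $n = 4$, $\lambda = (2,2)$ and $s = \infty$. Then
$$
\A_{n,\lambda,s} = \{1,\ x_1,\ x_2,\ x_3,\ x_1x_2,\ x_1x_3\}, \qquad
\B_{n,\lambda,s} = \{x_4,\ x_1^2,\ x_2^2,\ x_3^2,\ x_2x_3\}.
$$
In degree two, $b_1 = x_1x_3$ fits the filling with columns $\{1,2\}, \{3,4\}$, and $b_2 = x_1x_2$ fits the filling with columns $\{1,3\}, \{2,4\}$. So $L_{b_1}(f)$ and $L_{b_2}(f)$ are the coefficients of $x_1x_2x_3x_4$ in
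$$
f \cdot (x_2 - x_1)(x_4 - x_3) \qquad \textrm{and} \qquad f \cdot (x_3 - x_1)(x_4 - x_2).
$$
Starting from $f_0 = x_2x_3$, we find $L_{b_1}(f_0) = -1$, so $f_1 = x_2x_3 + x_1x_3$. Next $L_{b_2}(f_1) = -1$, so $f_2 = f_1 + x_1x_2$. Both functionals vanish on the squares $x_i^2$. Together with the generator of degree one, this gives
$$
G_{4,(2,2),\infty} = \{x_4 + x_3 + x_2 + x_1,\ \ x_1^2,\ \ x_2^2,\ \ x_3^2,\ \ x_2x_3 + x_1x_3 + x_1x_2\}.
$$
\end{exa}

\begin{rem}
Theorem~\ref{T: main} also shows that the particular non-reduced set built in~\cite{Y} is a Gr\"{o}bner basis of $I_{n,\lambda,\infty}$. Its leading exponents form a set $\D_{n,\lambda}$, given for $1 \leq |\lambda| \leq n + 1$ by the following recursion. First, $\D_{1,(1)} = \{(1)\}$, and $\D_{1,\lambda} = \{(0)\}$ if $|\lambda| = 2$. For $n > 1$, one prepends $\lambda'_{k+1}$ to the elements of $\D_{n-1,\mu}$, for every partition $\mu$ obtained from $\lambda$ by deleting the bottom box of a column $k$. The choice $k = 0$, $\mu = \lambda$ is included when $|\lambda| \leq n$.

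We need only see that each $x^\alpha \notin \A_{n,\lambda,\infty}$ has a divisor with exponent in $\D_{n,\lambda}$. This is clear if $n = 1$. It is also clear if $|\lambda| = n + 1$, since always taking $k = \lambda_1$ puts $(0, \dots, 0)$ in $\D_{n,\lambda}$. Otherwise write $\alpha = (a, \beta)$ and take $k$ and $\mu$ as in the proof of Proposition~\ref{P: span}. The last paragraph of that proof shows $x^\beta \notin \A_{n-1,\mu,\infty}$, and in particular $\mu$ is not empty. Since $a \geq \lambda'_{k+1}$, induction on $n$ gives the required divisor.
\end{rem}

\begin{thebibliography}{HRS18}

\bibitem[BG92]{BG}
N.~Bergeron and A.~M. Garsia,
\emph{On certain spaces of harmonic polynomials},
Contemp. Math. \textbf{138} (1992), 51--86.

\bibitem[CLO15]{CLO}
D.~Cox, J.~Little and D.~O'Shea,
\emph{Ideals, Varieties, and Algorithms}, 4th ed., Springer, 2015.

\bibitem[GP92]{GP}
A.~M. Garsia and C.~Procesi,
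\emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials},
Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[Gri21]{G}
S.~T. Griffin,
\emph{Ordered set partitions, Garsia-Procesi modules, and rank varieties},
Trans. Amer. Math. Soc. \textbf{374} (2021), 2609--2660; arXiv:2004.00788.

\bibitem[HRS18]{HRS}
J.~Haglund, B.~Rhoades and M.~Shimozono,
\emph{Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture},
Adv. Math. \textbf{329} (2018), 851--915.

\bibitem[RYZ20]{RYZ}
B.~Rhoades, T.~Yu and Z.~Zhao,
\emph{Harmonic bases for generalized coinvariant algebras},
Electron. J. Combin. \textbf{27} (2020), no.~4; arXiv:2004.00767.

\bibitem[Tan82]{Ta}
T.~Tanisaki,
\emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups},
T\^{o}hoku Math. J. \textbf{34} (1982), 575--585.

\bibitem[Yu23]{Y}
T.~Yu,
\emph{Constructing a Gr\"{o}bner basis of Griffin's ideal},
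arXiv:2307.16046, 2023.

\end{thebibliography}

\end{document}
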